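\documentclass{amsart}

\usepackage{amsmath,amsfonts}
\usepackage{hyperref}

\newcommand\zz{\mathbb Z}
\newcommand\rr{\mathbb R}
\newcommand\cc{\mathbb C}
\newcommand\oo{\mathcal O}
\def\epsilon{\varepsilon}
\def\phi{\varphi}
\newcommand{\SH}{\operatorname{SH}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of Jucha's theorem]%
{A short proof of Jucha's theorem on the Bergman space of Hartogs domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a subharmonic function $\phi$ on $\cc$, consider the Hartogs domain
$\{(z,w)\in\cc\times\cc^N:\|w\|<e^{-\phi(z)}\}$. Jucha showed that the
dimension of its Bergman space is $0$ or $\infty$, and determined from the
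Riesz measure of $\phi$ which case occurs. We give a short proof of this
result that quotes no existence theorem for $\bar\partial$.
\end{abstract}

\maketitle

\section{Introduction}

For a domain $\Omega$ in a complex Euclidean space we write
$L^2_h(\Omega)=L^2(\Omega)\cap\oo(\Omega)$ for its Bergman space.

J.~Wiegerinck \cite{Wie} showed that the dimension of this space is $0$ or
$\infty$ for planar domains, but may be finite and positive in $\cc^2$. It was
long unknown whether pseudoconvexity restores the dichotomy. A counterexample
has recently been given by Y.~Yuan \cite{Yua}.

The dichotomy does hold for the domains
\[
D_\phi=\{(z,w)\in\cc\times\cc^N:\ \|w\|<e^{-\phi(z)}\},\qquad \phi\in\SH(\cc).
\]
Here $N\ge1$, $\|w\|=\max_i|w_i|$, and $\SH(\cc)$ is the set of subharmonic
functions on $\cc$ other than the constant $-\infty$ (which gives $\cc^{1+N}$,
with trivial Bergman space). This is a theorem of P.~Jucha \cite{Juc}, who also
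described the functions $\phi$ for which $L^2_h(D_\phi)=\{0\}$. P.~Pflug and
W.~Zwonek \cite{PZ} applied it to balanced domains in $\cc^2$. Our purpose is
to give a simpler proof of the full statement, which is
Theorem~\ref{thm:main} below.

As in \cite{Juc}, we work with the spaces
\[
A(\psi):=\{f\in\oo(\cc):\ fe^{-\psi}\in L^2(\cc)\},\qquad \psi\in\SH(\cc).
\]
Jucha obtains elements of $A(k\phi)$ from Skoda's theorem \cite{Sko}, using two
different constructions of auxiliary weights. For a non-atomic part of the Riesz
measure he uses thinness, harmonic modification and gluing. For the atoms he
subtracts logarithmic poles, and he selects $k$ by a lemma with five cases,
based on Kronecker's theorem.

Another route is offered by the formula of A.~Borichev, V.~A.~Le and
E.~H.~Youssfi for $\dim A(\psi)$ \cite[Section~2]{BLY}. Its proof treats Riesz
measures of finite mass by a lemma of Hayman on exceptional sets. For infinite
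mass it relies on work of G.~Rozenblum and N.~Shirokov \cite[Theorem~3.2]{RS},
who apply H\"ormander's theorem to modified weights.

We use one construction for all measures, whether atomic or not, finite or
infinite. From the weight we subtract the potential of all the mass lying in a
large disc; this extends Jucha's subtraction of poles. The remainder is
\emph{harmonic} in the disc, and for such a weight one integration by parts and
the Hahn--Banach theorem produce the required entire function. The resulting
criterion (Proposition~\ref{prop:crit}) is a case of the formula in \cite{BLY},
but we prove it from the beginning. The five arithmetic cases are replaced by a
comparison of $k=1$ with $k=-1$ (Lemma~\ref{lem:number}).

We start with the usual passage from $D_\phi$ to its base. Throughout,
$\lambda$ is Lebesgue measure.

\begin{lemma}\label{lem:hartogs}
Let $S$ be the set of integers $k\ge N$ with $A(k\phi)\ne\{0\}$. If $S$ is
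empty, then $L^2_h(D_\phi)=\{0\}$. If $S$ is infinite, then
$\dim L^2_h(D_\phi)=\infty$.
\end{lemma}

\begin{proof}
The fibers of $D_\phi$ are polydiscs centered at $0$, of finite radius for
almost every $z$. So any $F\in\oo(D_\phi)$ has an expansion
$F(z,w)=\sum_{n\in\zz_+^N}f_n(z)w^n$ with entire coefficients
$f_n=\partial_w^nF(\cdot,0)/n!$. Parseval's formula on the fibers and Tonelli's
theorem give
\[
\int_{D_\phi}|F|^2\,d\lambda
=\sum_{n\in\zz_+^N}\frac{\pi^N}{\prod_i(n_i+1)}
\int_\cc|f_n|^2e^{-2(N+|n|)\phi}\,d\lambda ,
\]
where both sides may be infinite. If $S$ is empty and $F\in L^2_h(D_\phi)$, then
all $f_n$ vanish. On the other hand, each $k\in S$ yields a nonzero element
$f(z)w_1^{k-N}$ of $L^2_h(D_\phi)$, with $f\in A(k\phi)$. These elements have
different degrees in $w_1$, so they are linearly independent.
\end{proof}

\section{Atoms of the Riesz measure}

Let $\rho_\psi:=\frac1{2\pi}\Delta\psi$ be the Riesz measure of
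$\psi\in\SH(\cc)$. We use three textbook facts (see
\cite[Chapters~2--4]{Ran} and \cite[Section~1.6]{Hor}).
\begin{enumerate}
\item[(a)] A real function in $L^1_{\rm loc}(\cc)$ with nonnegative
distributional Laplacian agrees a.e.\ with a subharmonic function, which is
harmonic on every open set where that Laplacian vanishes. In particular, for any
open disc $B$,
\begin{equation}\label{eq:riesz}
\psi=p_B+u\ \text{ a.e.},\qquad
p_B(z):=\int_B\log|z-\zeta|\,d\rho_\psi(\zeta),
\end{equation}
where $u\in\SH(\cc)$ is harmonic on $B$.
\item[(b)] (Jensen's formula.) The mean $M_\psi(r)$ of $\psi$ over the circle
$|z|=r$ is finite, and
\[
M_\psi(r)=M_\psi(1)+\int_1^r\rho_\psi(\{|z|<t\})\,\frac{dt}t,\qquad r\ge1.
\]
\item[(c)] Every $\psi\in\SH(\cc)$ is the limit of a decreasing sequence of
smooth subharmonic functions on $\cc$.
\end{enumerate}

Write $[x]$ for the integer part of $x$. A compact set contains only finitely
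many atoms of $\rho_\psi$ of mass at least $1$. We may therefore define a
nonnegative measure $\rho_\psi'$ and its total mass by
\[
\rho'_\psi:=\rho_\psi-\sum_{a\in\cc}\big[\rho_\psi(\{a\})\big]\delta_a,
\qquad m(\psi):=\rho'_\psi(\cc)\in[0,\infty].
\]
All atoms of $\rho'_\psi$ have mass less than $1$. The next two lemmas and their
proofs are standard; compare \cite[Section~2]{BLY} and
\cite[Section~2]{Juc}.

\begin{lemma}\label{lem:reduce}
For every $\psi\in\SH(\cc)$ there is $\psi_0\in\SH(\cc)$ such that
$\rho_{\psi_0}=\rho'_\psi$ and $A(\psi_0)$ is isomorphic to $A(\psi)$.
\end{lemma}

\begin{proof}
The Weierstrass theorem gives an entire function $g$ whose order of vanishing at
each $a\in\cc$ is $[\rho_\psi(\{a\})]$. By (a), $\psi-\log|g|$ agrees a.e.\ with
some $\psi_0\in\SH(\cc)$, and $\rho_{\psi_0}=\rho'_\psi$. Multiplication by $g$
embeds $A(\psi_0)$ in $A(\psi)$. If $f\in A(\psi)$, then
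$|f/g|=|f|e^{-\psi}e^{\psi_0}$ is locally square integrable, because $\psi_0$
is locally bounded above. Hence $f/g$ has no poles and belongs to $A(\psi_0)$.
\end{proof}

\begin{lemma}\label{lem:local}
If all atoms of $\rho_\psi$ have mass less than $1$, then $e^{-2\psi}$ is
locally integrable.
\end{lemma}

\begin{proof}
Every point is the center of a disc $B$ with $\beta:=\rho_\psi(B)<1$. By
\eqref{eq:riesz} it is enough to show that $e^{-2p_B}$ is integrable on $B$.
This is clear if $\beta=0$. Otherwise $\rho_\psi/\beta$ is a probability measure
on $B$, and convexity of the exponential gives
\[
e^{-2p_B(z)}\le\frac1\beta\int_B|z-\zeta|^{-2\beta}\,d\rho_\psi(\zeta).
\]
Since $2\beta<2$, the right side is integrable on $B$ by Tonelli's theorem.
\end{proof}

\section{An $L^2$--criterion}

The following lemma is an easy case of the H\"ormander--Bombieri--Skoda theorem
(\cite[Section~4.4]{Hor}, \cite{Sko}). We prove it directly by the classical
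duality method, which in one variable needs only test functions
(cf.~\cite[Section~1.2]{Ber}).

\begin{lemma}\label{lem:exist}
Let $u\in\SH(\cc)$ be harmonic near $0$, and let $\epsilon>0$. Then there is an
entire function $f\not\equiv0$ with
\[
\int_{|z|>1}|f|^2e^{-2u}|z|^{-2-2\epsilon}\,d\lambda<\infty .
\]
\end{lemma}

\begin{proof}
Put $\Phi:=u+\frac\epsilon2\log(1+|z|^2)$. We first show that
\begin{equation}\label{eq:carleman}
\epsilon\int_\cc\frac{|g|^2e^{2\Phi}}{(1+|z|^2)^2}\,d\lambda
\le\|e^\Phi g_{\bar z}\|_2^2,\qquad g\in C_c^\infty(\cc),
\end{equation}
where $\|\cdot\|_2$ is the norm of $L^2(\cc)$. By (c) and dominated convergence,
it suffices to prove \eqref{eq:carleman} for smooth subharmonic $u$. The
operator $T=\partial_{\bar z}-\Phi_{\bar z}$ and its formal adjoint
$T^*=-\partial_z-\Phi_z$ then satisfy
\[
T^*T-TT^*=2\Phi_{z\bar z}\ge\epsilon(1+|z|^2)^{-2}.
\]
For $v=e^\Phi g$ we have $Tv=e^\Phi g_{\bar z}$, and integration by parts gives
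\[
\|Tv\|_2^2=\|T^*v\|_2^2+2\int_\cc\Phi_{z\bar z}|v|^2\,d\lambda .
\]
This proves \eqref{eq:carleman}.

Choose $\chi\in C_c^\infty(\cc)$ equal to $1$ near $0$ and supported in a disc
$\{|z|<\delta\}$, $\delta<1$, on which $u$ is harmonic. Then
$H:=\chi_{\bar z}/z$ is a test function, and $\Phi$ is bounded on its support.
By the Cauchy--Schwarz inequality and \eqref{eq:carleman},
\[
\Big|\int_\cc Hg\,d\lambda\Big|\le C\|e^\Phi g_{\bar z}\|_2,
\qquad g\in C_c^\infty(\cc).
\]
Thus $e^\Phi g_{\bar z}\mapsto-\int Hg\,d\lambda$ is a well defined bounded
linear functional on a subspace of $L^2(\cc)$. By the Hahn--Banach and Riesz
theorems there is $h\in L^2(\cc)$ such that
\[
\int_\cc he^\Phi g_{\bar z}\,d\lambda=-\int_\cc Hg\,d\lambda,
\qquad g\in C_c^\infty(\cc).
\]
As $\Phi$ is locally bounded above, $he^\Phi$ lies in $L^2_{\rm loc}(\cc)$, and
the last identity says that $(he^\Phi)_{\bar z}=H$ in the sense of
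distributions. Hence
\[
f:=\chi-zhe^\Phi
\]
satisfies $f_{\bar z}=0$. By Weyl's lemma it is entire after a change on a null
set. If $f\equiv0$, then $he^\Phi=1/z$ a.e.\ near $0$, which contradicts
$he^\Phi\in L^2_{\rm loc}(\cc)$. Finally, almost everywhere on $\{|z|>1\}$,
\[
|f|^2e^{-2u}|z|^{-2-2\epsilon}=(1+|z|^{-2})^\epsilon|h|^2\le2^\epsilon|h|^2 .
\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:crit}
Let $\psi\in\SH(\cc)$. Then $A(\psi)\ne\{0\}$ if and only if $m(\psi)>1$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:reduce} we may assume that all atoms of $\rho_\psi$ have mass
less than $1$, so that $m(\psi)=\rho_\psi(\cc)$.

Suppose that $\rho_\psi(\cc)>1$. Take a disc $B$ centered at $0$ with
$\rho_\psi(B)=1+\epsilon$ for some $\epsilon>0$, and write $\psi=p_B+u$ as in
\eqref{eq:riesz}. Let $f$ be given by Lemma~\ref{lem:exist} for these $u$ and
$\epsilon$. Since
\[
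p_B(z)=(1+\epsilon)\log|z|+O(1),\qquad z\to\infty,
\]
the function $|f|^2e^{-2\psi}$ is integrable outside a compact set. It is
locally integrable by Lemma~\ref{lem:local}. Hence $0\ne f\in A(\psi)$.

Suppose that $\rho_\psi(\cc)\le1$, and let $f\not\equiv0$ be entire. For
$r\ge1$, (b) gives $M_\psi(r)\le M_\psi(1)+\log r$ and
$M_{\log|f|}(r)\ge M_{\log|f|}(1)$. By convexity of the exponential, the mean of
$|f|^2e^{-2\psi}$ over the circle $|z|=r$ is at least
\[
\exp\big(2M_{\log|f|}(r)-2M_\psi(r)\big)\ge cr^{-2},
\]
with $c>0$ independent of $r$. Integrating against $r\,dr$ over $(1,\infty)$
shows that $f\notin A(\psi)$.
\end{proof}

\section{Hartogs domains over the plane}

Let $\{x\}:=x-[x]$. Given $\phi\in\SH(\cc)$, separate the atoms of its Riesz
measure:
\begin{equation}\label{eq:decomp}
\rho_\phi=\sum_j\alpha_j\delta_{a_j}+\mu .
\end{equation}
The sum is at most countable and may be empty, the points $a_j$ are distinct,
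and $\mu\ge0$ has no atoms. The weights $\alpha_j>0$ are the Lelong numbers of
$\phi$ at the points $a_j$. Jucha's condition on them reads as follows:
\begin{equation}\label{eq:cond}
\begin{gathered}
\text{there is a set $J$ of two or three indices such that}\\
\alpha_j\notin\zz\ \text{ for all } j\in J
\quad\text{and}\quad \sum_{j\in J}\alpha_j\notin\zz .
\end{gathered}
\end{equation}

\begin{theorem}[Jucha \cite{Juc}]\label{thm:main}
Let $\phi\in\SH(\cc)$ have Riesz measure \eqref{eq:decomp}. If $\mu=0$ and
\eqref{eq:cond} fails, then $L^2_h(D_\phi)=\{0\}$. In all other cases
$\dim L^2_h(D_\phi)=\infty$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:crit}, the set $S$ of Lemma~\ref{lem:hartogs} consists
of the integers $k\ge N$ for which
\[
m(k\phi)=k\mu(\cc)+\sum_j\{k\alpha_j\}>1 .
\]
If $\mu\ne0$, then $S$ contains all large $k$. If \eqref{eq:cond} holds, then
$S$ is infinite by Lemma~\ref{lem:number} below, applied to
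$(\alpha_j)_{j\in J}$. In both cases $\dim L^2_h(D_\phi)=\infty$.

Now let $\mu=0$ and let \eqref{eq:cond} fail. Then any two non-integer weights
have an integer sum. Adding a third non-integer weight would give a non-integer
sum, so there are at most two such weights. If there are none or one, then
$m(k\phi)<1$ for all $k$. If there are two and $\alpha$ is one of them, then
$m(k\phi)=\{k\alpha\}+\{-k\alpha\}\le1$ for all $k$. Hence $S$ is empty and
$L^2_h(D_\phi)=\{0\}$.
\end{proof}

The last lemma combines the symmetry $k\mapsto-k$ with recurrence on a torus,
that is, Dirichlet's simultaneous approximation. S.~Bhat and A.~K.~Nandi
\cite[Section~3]{BN} use recurrence for a similar purpose on balanced domains.

\begin{lemma}\label{lem:number}
Let $s\ge2$, and let $\alpha_1,\dots,\alpha_s\in\rr\setminus\zz$ satisfy
$\alpha_1+\dots+\alpha_s\notin\zz$. Then
$\sigma(k):=\sum_{j=1}^s\{k\alpha_j\}>1$ for infinitely many positive integers
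$k$.
\end{lemma}

\begin{proof}
We have $\sigma(1)+\sigma(-1)=s\ge2$ and $\sigma(1)\ne1$. Hence $\sigma(k_0)>1$
for $k_0=1$ or for $k_0=-1$.

Put $\alpha=(\alpha_1,\dots,\alpha_s)$. By compactness there are positive
integers $l_1<l_2<\dots$ such that $l_i\alpha$ converges in $\rr^s/\zz^s$.
Passing to a subsequence, we may assume that $q_i:=l_{i+1}-l_i\to\infty$. Then
$q_i\alpha\to0$ in $\rr^s/\zz^s$. The fractional part is $1$-periodic and
continuous at each of the non-integers $k_0\alpha_j$, so
$\sigma(k_0+q_i)\to\sigma(k_0)>1$.
\end{proof}

\begin{remark}
As noted in \cite{Juc}, the choice of norm on $\cc^N$ plays no role. The domain
defined by another norm lies between $D_{\phi+c}$ and $D_{\phi-c}$ for some
$c>0$. Restriction to a subdomain is injective on Bergman spaces, and
$\phi\pm c$ have the same Riesz measure as $\phi$.
\end{remark}

\begin{remark}
The proof of Proposition~\ref{prop:crit} also gives the whole formula of
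\cite{BLY}: for every integer $l\ge0$, we have $\dim A(\psi)>l$ if and only if
$m(\psi)>l+1$. Indeed, first apply Lemma~\ref{lem:reduce}. If $m(\psi)>l+1$,
choose $B$ with $\rho_\psi(B)=l+1+\epsilon$; then $f,zf,\dots,z^lf\in A(\psi)$.
If $\dim A(\psi)>l$, some nonzero $f\in A(\psi)$ vanishes at $0$ to order at
least $l$. Then $M_{\log|f|}(r)\ge M_{\log|f|}(1)+l\log r$ for $r\ge1$, and the
same estimate of circular means excludes $m(\psi)\le l+1$.
\end{remark}

\end{document}
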